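# Hertz potentials of a rotating black hole from the Weyl curvature on one time slice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metric perturbations of a Kerr black hole follow from a Hertz potential, which is tied to the Weyl scalar $\psi_4$ or $\psi_0$ by a fourth-order equation. Lousto and Whiting solved this equation on a single time slice for a nonrotating hole, and suggested that algebraically special solutions would also solve it for a rotating one. We prove this for every spin $0<|a|\le M$. For each azimuthal number, the Cauchy data of the potential are an absolutely convergent series over the algebraically special frequencies. Its terms are quadratures of the Cauchy data of the Weyl scalar against Chandrasekhar's elementary solutions, so no time evolution is needed. Convergence rests on a second result: these frequencies lie asymptotically on eight logarithmic chains, which we determine with explicit constants.

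## I. INTRODUCTION

The perturbations of a Schwarzschild black hole separate into tensor harmonics, and the metric follows from the Regge–Wheeler and Zerilli functions [1]. For a Kerr hole one usually solves Teukolsky's equation [2] for a Weyl scalar, and builds the metric from a Hertz potential $\Psi$ by the method of Chrzanowski, Cohen, Kegeles and Wald [3]. To find $\Psi$ one must invert a fourth-order equation.

Lousto and Whiting [4] did this in the time domain for $a=0$. For each multipole they obtained a radial equation at an algebraically special frequency, with the Cauchy data of the Weyl scalar as its source. They solved it with Chandrasekhar's elementary solutions [5]. The potential on a slice is thereby found from data on the same slice. They proposed that algebraically special solutions should supply the inverse kernel for Kerr as well, and left this open.

Later work on Kerr has taken other routes. Ori [6] inverted the relation in the frequency domain. Berens, Gravely and Lupsasca [7] gave the mode inversion for all complex frequencies except the algebraically special ones. Barack, Giudice and Long [8] evolve the potential itself, with jump conditions at a particle. Green, Hollands and Zimmerman [9] included general sources. Hollands and Toomani [10] extended that scheme to the Cauchy problem and proved that perturbations with suitable asymptotics have a potential. Other schemes use time integrals [11] or transport equations [12]. These methods need the fields away from the initial slice. To our knowledge, the single-slice formula of Ref. [4] has had no counterpart for $a\neq0$.

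The difficulty is that rotation couples the multipoles. The two frequencies belonging to one multipole are replaced by the infinite spectrum of a non-self-adjoint problem, and an expansion over this spectrum need not converge. The spectrum is known to avoid the real axis [13], and it has been computed numerically, together with its small-spin asymptotics [14,15]. What is needed here is its behavior at fixed spin and large frequency, with bounds on the inverse operator.

Section II states the problem. In Sec. III we locate the spectrum, Eq. (3.1), and prove the series for the potential, Eq. (3.10). Section IV treats the two radiation gauges, the nonrotating case and the sum over azimuthal numbers. The estimates on the spectrum are proved in the appendices.

## II. FORMULATION OF THE PROBLEM

### A. Teukolsky equation and Cauchy data

We use Boyer–Lindquist coordinates and the Kinnersley tetrad, with $0<|a|\le M$ and

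$$x=\cos\theta,\quad \varpi=r^2+a^2,\quad \Delta=\varpi-2Mr,\quad \frac{dr_*}{dr}=\frac{\varpi}{\Delta},\quad \kappa=\frac{r_+-M}{2Mr_+}.$$

Let $\tau=i\partial_t$. A vacuum field $\psi=(r-iax)^4\psi_4$ proportional to $e^{im\varphi}$ satisfies

$$O(\tau)\psi=0,\qquad O(\omega)=R(\omega)-H(\omega)=O_0+\omega O_1+\omega^2O_2 . \tag{2.1}$$

With $c=a\omega$ and $K=\varpi\omega-am$, the radial and angular operators are

$$\begin{aligned}
R&=\Delta^2\partial_r\Delta^{-1}\partial_r+\frac{K^2+4i(r-M)K}{\Delta}-8i\omega r,\\
H&=-\partial_x(1-x^2)\partial_x+\frac{(m-2x)^2}{1-x^2}+c^2(1-x^2)-2mc-4cx+2 .
\end{aligned}\tag{2.2}$$

They commute, and

$$O_1=4ax-\frac{4Mamr}{\Delta}-4i\Big[r-\frac{M(r^2-a^2)}{\Delta}\Big],\qquad O_2=\frac{\varpi^2}{\Delta}-a^2(1-x^2).$$

For a function $f(r,x)$ put $\hat f=\varpi^{1/2}f/\Delta$ and

$$\|f\|_k=\sum_{i\le k}\sup_r\,e^{-b|r_*|}\,\|\partial_{r_*}^i\hat f\|_{\mathsf H^k},\qquad b=\frac1{20M}. \tag{2.3}$$

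Here $\mathsf H^k$ is the Sobolev space of fields of spin weight $-2$ and azimuthal number $m$ on the unit sphere. Let $\mathcal X$ be the space on which all these norms are finite, and let $\mathcal Y=(\varpi^2/\Delta)\mathcal X$.

We take the Cauchy data $\psi,\partial_t\psi$ at $t=0$ in $\mathcal X$. This admits data that are $O(\Delta)$ at the horizon and grow like any power of $r$ at infinity, with the same bounds on their $r_*$ and angular derivatives.

Each $O_i$ maps $\mathcal X$ to $\mathcal Y$, and $\Delta O_2/\varpi^2\ge1/2$. Hence Eq. (2.1) determines all the derivatives

$$\psi^{(k)}=\tau^k\psi|_{t=0}\in\mathcal X$$

from the Cauchy data by differentiation on the slice.

### B. Fourth-order equation for the potential

Any solution $\Psi$ of Teukolsky's equation of spin weight $-2$ generates a real vacuum perturbation in the ingoing radiation gauge (IRG) [3]. In the normalization of Ref. [4], its Weyl scalar is

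$$\psi=\tfrac14\mathcal B\bar\Psi-3M\partial_t\Psi, \tag{2.4}$$

where

$$\mathcal B=L_{-1}L_0L_1L_2,\qquad L_n=\partial_\theta-ia\sin\theta\,\partial_t-i\csc\theta\,\partial_\varphi+n\cot\theta .$$

Our task is to solve Eq. (2.4) for $\Psi$. Because of the complex conjugate, it couples $m$ to $-m$.

We use the angular Teukolsky–Starobinsky identities [16,13] in the following form. The map $\Psi\mapsto\mathcal B\bar\Psi$ takes solutions of Teukolsky's equation to solutions. Moreover $\mathcal B\bar{\mathcal B}=P_0(H,\omega)$, where

$$P_0(\lambda,\omega)=[\lambda(\lambda+2)-12\eta]^2-16\eta\lambda^2+96c^2\lambda,\qquad \eta=c(c-m).$$

These are polynomial identities in $\omega$, so they also hold with $\omega$ replaced by $\tau$. Define

$$P=P_0+144M^2\omega^2,\qquad \mathcal P(\omega)=P(H(\omega),\omega). \tag{2.5}$$

Thus $P$ is the radial Teukolsky–Starobinsky constant.

The commuting maps $\Psi\mapsto\mathcal B\bar\Psi\mp12M\partial_t\Psi$ have product $\mathcal P(\tau)$. It therefore suffices to find, for each $m$, a solution $X$ of Eq. (2.1) with

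$$\mathcal P(\tau)X=\psi . \tag{2.6}$$

The potential is then

$$\Psi=4\mathcal B\bar X+48M\partial_tX, \tag{2.7}$$

and it is unique if $X$ is.

## III. EXPLICIT SOLUTION FOR ROTATING BLACK HOLES

### A. Algebraically special frequencies

The operator $\mathcal P(\omega)$ is elliptic on the sphere. Its leading part does not depend on $\omega$, and it is invertible at $\omega=0$. By the analytic Fredholm theorem, $\mathcal P^{-1}$ is meromorphic.

Its poles $\omega_n$ are the algebraically special frequencies. At each of them, $H(\omega_n)$ has an eigenfunction $S_n$ whose eigenvalue $\lambda_n$ obeys $P(\lambda_n,\omega_n)=0$. We call $\omega_n$ *simple* if the pole is of first order and its residue has rank one.

**Proposition.** Let $\gamma=2\kappa+b$.

(a) For $|{\rm Im}\,\omega|\le\gamma$, the operator $\mathcal P(\omega)$ is invertible and $\|\mathcal P^{-1}\|_{L^2\to L^2}\le C(1+|\omega|)^{-2}$, with $C$ independent of $m$.

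(b) Fix $m$. Apart from finitely many, the algebraically special frequencies are simple and form eight chains,

$$a\omega=\tfrac12\ln\!\big[\beta_j(2\pi n)^{p_j}\big]\pm\frac{i\pi}{4}(2n+p_j+1)+o(1),\qquad n\to\infty, \tag{3.1}$$

with $j=0,1,2,3$. There is one frequency for each $j$, each sign and each large integer $n$, and its eigenvalue is $\lambda=2(2j-3)a\omega+O(1)$. The constants are

$$\begin{aligned}
m+j\ge2:&\quad p_j=m+2j-2,&\quad \beta_j&=\frac{|a|}{3M}\,\frac{(3-j)!}{(m+j-2)!},\\
m+j\le1:&\quad p_j=m+2j-4,&\quad \beta_j&=\frac{3M}{|a|}\,\frac{(1-m-j)!}{j!}.
\end{aligned}\tag{3.2}$$

(c) Fix $m$ and $k$. There are $C$ and $d$ such that $\|\mathcal P^{-1}\|_{\mathsf H^k\to\mathsf H^k}\le C|\omega|^d$ on the circles $|a\omega|=(2n+1)\pi/8$ for large $n$. The residues on the chains obey the same bound.

Part (a) is proved in Appendix A, and parts (b) and (c) in Appendix B. By (b), the number of frequencies with $|\omega|\le L$ at fixed $m$ is $16|a|L/\pi+O(1)$.

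The operator $H$ is symmetric for the bilinear form $\langle f,g\rangle=\int_{-1}^1fg\,dx$. At a simple frequency the range of the residue is $\ker\mathcal P(\omega_n)$, which is spanned by $S_n$. Pairing the constant Laurent coefficient of $\mathcal P\mathcal P^{-1}=1$ with $S_n$ gives Keldysh's formula [17],

$$\mathop{\rm Res}_{\omega_n}\mathcal P^{-1}f=\frac{S_n\langle S_n,f\rangle}{\mathcal N_n},\qquad
\mathcal N_n=\partial_\lambda P\,\langle S_n,(\partial_\omega H)S_n\rangle+\partial_\omega P\,\langle S_n,S_n\rangle\neq0 . \tag{3.3}$$

### B. Master equation

For a solution $f$ of Eq. (2.1), define on $t=0$ the source

$$F[f](\omega)=(O_1+\omega O_2)f+iO_2\,\partial_tf . \tag{3.4}$$

The Teukolsky equation is equivalent to

$$O(\omega)f=\omega F[f]-F[\tau f]. \tag{3.5}$$

The equation to be solved on the slice is $(R(\omega_n)-\lambda_n)v=\langle S_n,F\rangle$. We first invert its left-hand side.

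Substituting $y=Q(r)\exp(i\int K\,dr/\Delta)$ in $Ry=\lambda y$ gives

$$\Delta Q''+(2iK-\Delta')Q'-6i\omega rQ=\lambda Q . \tag{3.6}$$

The operator on the left preserves cubic polynomials. For $Q=r^3+Q_2r^2+Q_1r+Q_0$, the coefficients of $r^3$, $r^2$ and $r$ give

$$Q_2=\frac{i\lambda}{2\omega},\qquad Q_1=\frac{12\eta+12iM\omega-\lambda(\lambda+2)}{8\omega^2},\qquad Q_0=\frac{6a^2+4ia(c-m)Q_2-(\lambda+2)Q_1}{6i\omega}.$$

The constant term gives $P(\lambda,\omega)/[48(i\omega)^3]=0$. Thus $P$ is the characteristic polynomial of this operator on cubics, and each of its roots yields an elementary solution $y$. These are Chandrasekhar's solutions [5].

Suppose that $P(\lambda,\omega)=0$ and $|{\rm Im}\,\omega|>\gamma$. A second solution is

$$z(r)=y(r)\int_{r_0}^r\frac{\Delta}{y^2}\,dr',$$

with $r_0=r_+$ if ${\rm Im}\,\omega>0$ and $r_0=\infty$ if ${\rm Im}\,\omega<0$. The path is indented around any real zero of $Q$. No residue arises there, since all solutions are analytic for $r>r_+$. Put

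$$Gg=\begin{cases}
-y\displaystyle\int_{r_+}^r\frac{zg}{\Delta^2}\,dr'-z\int_r^\infty\frac{yg}{\Delta^2}\,dr',&{\rm Im}\,\omega>0,\\[3mm]
\ \ z\displaystyle\int_{r_+}^r\frac{yg}{\Delta^2}\,dr'+y\int_r^\infty\frac{zg}{\Delta^2}\,dr',&{\rm Im}\,\omega<0 .
\end{cases}\tag{3.7}$$

**Lemma.** The operator $G$ is the inverse of $R-\lambda:\mathcal X\to\mathcal Y$. Along the chains (3.1), its norms grow at most polynomially in $|\omega|$.

*Proof.* We have $(R-\lambda)f=\varpi^{3/2}(\partial_{r_*}^2+V)\hat f$, where $V-\omega^2$ and its $r_*$ derivatives are $O(1+|\omega|+|\lambda|)$ uniformly in $r$.

If $Q$ vanished at $r_+$ to order $n\in\{1,2,3\}$, the lowest-order term of Eq. (3.6) would give $(n-2)\Delta'+2iK=0$ there. This implies ${\rm Im}\,\omega=(n-2)\kappa$, which is excluded.

It follows that ${\rm Re}\,\partial_{r_*}\ln\hat y$ tends to $-{\rm Im}\,\omega$ at infinity and to $-{\rm Im}\,\omega-2\kappa$ at the horizon. These limits have the same sign, and both exceed $b$ in modulus. Hence the integral defining $z$ converges, and $\hat z=O(1/|\hat y|)$ at both ends.

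The Green function of $\partial_{r_*}^2+V$ formed from $\hat y$ and $\hat z$ is therefore bounded by $Ce^{-b'|r_*-r_*'|}$ for some $b'>b$. Also, every nonzero homogeneous solution grows faster than $e^{b|r_*|}$ at one end. This proves invertibility in the weighted supremum norm, and the equation controls the higher derivatives.

On the chains, $|{\rm Im}\,\omega|\sim|\omega|$ and $V-\omega^2=O(|\omega|)$. The inverse of $\partial_{r_*}^2+\omega^2$ has weighted norm $O(|\omega|^{-2})$, so a Neumann series gives the same bound for $G$. The equation then gives polynomial bounds for the derivatives. ∎

By part (a) of the Proposition, the Lemma applies at every $(\omega_n,\lambda_n)$. We write $G_n$ for the resulting operator.

A small extension covers the finitely many frequencies that may fail to be simple. A Neumann series in $G_n$ continues it to a holomorphic inverse $G(\omega,\lambda)$ near $(\omega_n,\lambda_n)$. For $\omega$ near $\omega_n$, define

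$$E_n=\oint\frac{d\lambda}{2\pi i}\,(\lambda-H)^{-1},\qquad \Gamma_n=\oint\frac{d\lambda}{2\pi i}\,G(\omega,\lambda)(\lambda-H)^{-1}.$$

The contour consists of small circles around those eigenvalues of $H(\omega_n)$ that are roots of $P(\cdot,\omega_n)$. Both operators are holomorphic in $\omega$. Writing $O=(R-\lambda)+(\lambda-H)$ gives

$$O\Gamma_n=E_n,\qquad \Gamma_nO=E_n. \tag{3.8}$$

The operator $\mathcal P(1-E_n)+E_n$ is invertible at $\omega_n$. Hence

$$\mathcal P^{-1}(1-E_n)\ \text{ is holomorphic at }\omega_n . \tag{3.9}$$

### C. Solution

Let $\mathcal P=\sum_l\mathcal P_l\omega^l$, and let $\mathcal P^{-1}=\sum_i C_i\omega^i$ near $\omega=0$. Then

$$C_0=\mathcal P_0^{-1},\qquad C_i=-C_0\sum_{l=1}^{i}\mathcal P_lC_{i-l}.$$

On the harmonics ${}_{-2}Y_{\ell m}$, the operator $\mathcal P_0$ is diagonal with entries $[(\ell+2)!/(\ell-2)!]^2$, and the $\mathcal P_l$ are band matrices. So the $C_i$ are elementary.

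**Theorem.** Let $0<|a|\le M$, and let $\psi$ solve Eq. (2.1) with Cauchy data in $\mathcal X$. There is exactly one solution $X$ of Eqs. (2.1) and (2.6) with Cauchy data in $\mathcal X$. For every $k$ and every $N\ge N_0(k,m,a/M)$,

$$\boxed{\,X|_{t=0}=\sum_{i<N}C_i\,\psi^{(i)}-\sum_n\mathop{\rm Res}_{\omega=\omega_n}\ \omega^{-N}\mathcal P^{-1}\,\Gamma_nF[\tau^N\psi]\,} \tag{3.10}$$

and the series converges absolutely in $\|\cdot\|_k$. Replacing $\psi$ by $\tau^l\psi$ gives $\tau^lX|_{t=0}$. At every simple frequency, and so at all but finitely many, the residue equals

$$\frac{S_n(x)}{\omega_n^N\,\mathcal N_n}\;G_n\big\langle S_n,\,F[\tau^N\psi](\omega_n)\big\rangle . \tag{3.11}$$

*Proof.* Equation (3.11) follows from Eq. (3.3) and the identity $\langle S_n,\Gamma_nF\rangle=G_n\langle S_n,F\rangle$ at $\omega_n$. By part (c) and the Lemma, its $k$th norm is $O(|\omega_n|^{d_k-N})$, with $d_k$ independent of $N$ and of the data. The frequencies on each chain grow linearly, so the series converges absolutely for large $N$.

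Everything below is linear in the sequence $\psi^{(0)},\psi^{(1)},\dots$. We let $\tau$ act by shifting this sequence, so it commutes with all operators on the slice. For an operator polynomial $A(\omega)$, put

$$A^{[1]}=\frac{A(\omega)-A(\tau)}{\omega-\tau}.$$

In particular $F[f]=O^{[1]}f$.

We shall use one consequence of part (c) repeatedly. If $A$ and $B$ are operator polynomials of bounded degree and $N$ is large, then

$$\sum{\rm Res}\ \omega^{-N}A\,\mathcal P^{-1}Bf=0, \tag{3.12}$$

where the sum runs over $0$ and all the $\omega_n$. Indeed, the integrals over the circles in part (c) tend to zero.

Define a function near each of these points by

$$Y=\omega^{-N}\Gamma_nF[\tau^N\psi]\ \ \text{near }\omega_n,\qquad Y=-\sum_{i<N}\omega^{-i-1}\psi^{(i)}\ \ \text{near }0 .$$

The right-hand side of Eq. (3.10) is $X^{(0)}=-\sum{\rm Res}\,\mathcal P^{-1}Y$. Equations (3.5) and (3.8) give

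$$\begin{aligned}
\text{near }\omega_n:&\quad(\omega-\tau)Y=\omega^{-N}E_n\psi^{(N)},&&\quad OY=\omega^{-N}E_nF[\tau^N\psi],\\
\text{near }0:&\quad(\omega-\tau)Y=\omega^{-N}\psi^{(N)}-\psi^{(0)},&&\quad OY=\omega^{-N}F[\tau^N\psi]-F[\psi].
\end{aligned}$$

Let $\simeq$ denote equality up to a holomorphic function. By Eq. (3.9), at every one of these points

$$\mathcal P^{-1}(\omega-\tau)Y\simeq\omega^{-N}\mathcal P^{-1}\psi^{(N)},\qquad \mathcal P^{-1}OY\simeq\omega^{-N}\mathcal P^{-1}F[\tau^N\psi]. \tag{3.13}$$

*Independence of $N$.* Raising $N$ by one changes $\mathcal P^{-1}Y$ by $-\omega^{-N-1}\mathcal P^{-1}\psi^{(N)}$, up to a holomorphic function. By Eq. (3.12), $X^{(0)}$ is unchanged. Hence $X^{(0)}\in\mathcal X$, and we may take $N$ large enough to differentiate termwise. The same holds for $X^{(l)}=\tau^lX^{(0)}$.

*The two equations.* Use $A(\tau)=A(\omega)-A^{[1]}(\omega-\tau)$, Eq. (3.13), and the fact that $O(\omega)$ commutes with $\mathcal P(\omega)$. This gives

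$$\begin{aligned}
O(\tau)\mathcal P^{-1}Y&\simeq\omega^{-N}\big(\mathcal P^{-1}F[\tau^N\psi]-O^{[1]}\mathcal P^{-1}\psi^{(N)}\big),\\
\mathcal P(\tau)\mathcal P^{-1}Y&\simeq Y-\omega^{-N}\mathcal P^{[1]}\mathcal P^{-1}\psi^{(N)} .
\end{aligned}$$

The only residue of $Y$ is $-\psi^{(0)}$, at $\omega=0$. Summing residues and using Eq. (3.12), we obtain

$$O(\tau)X^{(0)}=0,\qquad \mathcal P(\tau)X^{(0)}=\psi^{(0)},$$

and likewise after any shift.

Let $X$ be the solution of Eq. (2.1) with Cauchy data $X^{(0)}$ and $-iX^{(1)}$. The first identity shows that $\tau^lX|_{t=0}=X^{(l)}$ for all $l$. The second shows that the solution $\mathcal P(\tau)X-\psi$ has zero Cauchy data. It therefore vanishes.

*Uniqueness.* Suppose that $X$ has data in $\mathcal X$ and $O(\tau)X=\mathcal P(\tau)X=0$. On $t=0$ put

$$U_l(\omega)=\mathcal P^{-1}\mathcal P^{[1]}\tau^lX.$$

Taking divided differences of $O\mathcal P=\mathcal PO$ gives $O\,\mathcal P^{[1]}X=\mathcal P\,O^{[1]}X$, and hence $OU_l=F[\tau^lX]$. Thus $E_nU_l=\Gamma_nF[\tau^lX]$ is holomorphic at $\omega_n$. So is $(1-E_n)U_l$, by Eq. (3.9).

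Each $U_l$ is therefore entire. By part (c) it is a polynomial, of degree bounded independently of $l$. But

$$\omega U_l=U_{l+1}+\tau^lX|_{t=0}.$$

A nonzero $U_l$ of maximal degree would contradict this relation. Hence all the $U_l$ vanish, and $X=0$. ∎

## IV. APPLICATIONS

### A. Metric perturbations (IRG and ORG)

Apply the Theorem to the components $m$ and $-m$ of $\psi$, and insert the result in Eq. (2.7). This gives $\Psi_{IRG}$ and all its time derivatives on $t=0$. The metric is a second-order differential expression in the potential [3,4]. It is thus obtained on the slice, with its time derivatives, from the Cauchy data of $\psi_4$ alone.

In the outgoing radiation gauge (ORG) the relation is [4]

$$\psi_0=\tfrac14\bar{\mathcal B}\bar\Psi_{ORG}+3M\partial_t\Psi_{ORG}.$$

The reflection $(t,\varphi)\to(-t,-\varphi)$, combined with multiplication by $\Delta^2$, takes solutions of spin weight $+2$ to solutions of spin weight $-2$. It takes this relation to Eq. (2.4). The same series therefore gives $\Psi_{ORG}$ whenever the Cauchy data of $\Delta^2\psi_0$ lie in $\mathcal X$.

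### B. Nonrotating holes

For $a=0$ and a single multipole,

$$\mathcal P=144M^2(\omega^2+\Omega^2),\qquad 12M\Omega=\frac{(\ell+2)!}{(\ell-2)!}.$$

There are only two poles, and $\mathcal P^{-1}$ decays, so we may take $N=0$. With $v_\pm=GF[\psi]$ evaluated at $\omega=\pm i\Omega$, Eq. (3.10) gives

$$X=\frac{i(v_+-v_-)}{288M^2\Omega},\qquad \partial_tX=\frac{i(v_++v_-)}{288M^2}.$$

On the two parity components, $\mathcal B\bar X^\pm=\pm12M\Omega X^\pm$. Equation (2.7) then becomes $\Psi^\pm=(i/3M)\,v_\pm$, with $v_\pm$ computed from $\psi^\pm$. The functions $y$ reduce to multiples of $y_1$ and $y_2$ of Ref. [4], and $(i/3M)F$ reduces to their source $F^\pm$. We recover the Lousto–Whiting solution.

### C. Sum over azimuthal numbers

Let $|a|<M$, and let the Cauchy data be smooth and compactly supported, with arbitrary dependence on $\varphi$. We show that the solutions $X_m$ given by the Theorem can be summed.

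For such data, Theorem 1.1 of Millet [18] implies that $\Delta^s\psi_s$ is bounded for $t\ge0$. Here $\psi_s$ is a solution of Teukolsky's equation of spin weight $s=\pm2$. The reflection used above then bounds $\psi$ for $t\le0$.

Near the horizon the speed of light in $r_*$ is at most $1+O(\Delta)$. Hence $\Delta^{-1}\le Ce^{2\kappa|t|}$ on the support of $\psi$, and

$$|\hat\psi|\le Cr^3e^{2\kappa|t|}. \tag{4.1}$$

The operators $\partial_t$, $\partial_\varphi$ and $H(\tau)$ preserve this class of solutions. Elliptic regularity on the sphere and Eq. (2.1) therefore extend the bound to all derivatives.

By part (a) of the Proposition, shifting the contour shows that

$$\mathcal K_m(t)=\frac1{2\pi}\int_{\mathbb R}e^{-i\omega t}\,\mathcal P^{-1}d\omega$$

has $L^2$ operator norm at most $Ce^{-\gamma|t|}$, uniformly in $m$. Since $\gamma>2\kappa$, the time convolution $\mathcal K_m*\psi_m$ converges. Convolution with $\mathcal K_m$ inverts $\mathcal P(\tau)$ and commutes with $\partial_t$, $R(\tau)$ and $H(\tau)$.

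Thus $\mathcal K_m*\psi_m$ solves Eqs. (2.1) and (2.6) and has data in $\mathcal X$. By uniqueness it equals $X_m$. The bounds on $\psi_m$ decrease faster than any power of $|m|$, and so do those on $X_m$. The sum $\sum_mX_me^{im\varphi}$, and with it the sum for $\Psi$, converges with all derivatives on compact sets.

## V. DISCUSSION

Equations (2.7), (3.10) and (3.11) give the Hertz potential of a Kerr perturbation from the Weyl curvature on one slice. As proposed in Ref. [4], the kernel is built from algebraically special solutions. At fixed $m$ the proof uses neither mode stability nor any decay estimate, and it includes the extremal hole.

Rotation brings two changes. All the algebraically special modes of a given $m$ contribute together, and their sum requires finitely many subtractions. The radial functions remain elementary. The pairs $(\omega_n,S_n)$ must be found from the spheroidal equation, but they depend only on the background. The four conjugate pairs of chains in Eq. (3.1) agree in number with the four families found numerically in Ref. [15], although we have not matched the labels.

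The formula supplies initial data for evolving the potential directly. It also supplies the first-order metric needed in the source of the second-order Teukolsky equation [19].

Our results are restricted to vacuum perturbations. The sum over all $m$ has been justified only for $|a|<M$ and compactly supported data. We have not determined the smallest admissible $N$, and Eq. (3.1) is not uniform as $a\to0$.

## APPENDIX A: A STRIP FREE OF ALGEBRAICALLY SPECIAL FREQUENCIES

Put $s=\sqrt{1-a^2/M^2}$. Then $2M\kappa=s/(1+s)\le1/2$, and

$$(2a\kappa)^2=\frac{s^2(1-s)}{1+s}<0.091,$$

the maximum being at $s=(\sqrt5-1)/2$. Hence $M\gamma\le0.55$ and $|a|\gamma\le0.36$.

With $\tau$ replaced by $\omega$, the definition of $L_n$ gives

$$\mathcal B=e^{-cx}\mathcal B_0e^{cx},\qquad \bar{\mathcal B}=e^{cx}\bar{\mathcal B}_0e^{-cx}.$$

The operators $\mathcal B_0$ and $\bar{\mathcal B}_0$ are mutually adjoint fourth powers of the spin-lowering and spin-raising operators. Their singular values are $(\ell+2)!/(\ell-2)!\ge24$.

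For smooth $S\ne0$, put $f=e^{-cx}S$, $g=\bar{\mathcal B}_0f$ and $I_f=\int e^{2cx}|f|^2dx$, with $I_g$ defined likewise. Integration by parts gives

$$\int e^{cx}\bar f\;\mathcal PS\,dx=I_f\,(\Lambda+144M^2\omega^2),\qquad \Lambda=I_g/I_f. \tag{A1}$$

The left-hand side is at most $\|S\|\,\|\mathcal PS\|$ in modulus.

For $|{\rm Im}\,\omega|\le\gamma$ we have $|\arg e^{2cx}|\le0.72$. Therefore

$$|I_f|\ge\cos(0.72)\|S\|^2,\qquad |\arg\Lambda|\le1.44,\qquad |\Lambda|\ge576\cos(0.72)\,e^{-4|{\rm Re}\,c|}.$$

If $|{\rm Re}\,\omega|\ge\gamma$, the angle between $\Lambda$ and $\omega^2$ is at most $1.44+\pi/2<\pi$. If $|{\rm Re}\,\omega|\le\gamma$, then $|\Lambda|>100$ while $144M^2|\omega|^2<88$.

In both cases $|\Lambda+144M^2\omega^2|\ge C^{-1}(1+|\omega|)^2$. Equation (A1) now gives $\|\mathcal PS\|\ge C^{-1}(1+|\omega|)^2\|S\|$. Since $\mathcal P$ has index zero, part (a) follows.

## APPENDIX B: LARGE FREQUENCIES

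The operator $H$ and the polynomial $P$ are invariant under $(c,m,x)\to(-c,-m,-x)$, and have real coefficients as functions of $c$. It therefore suffices to treat each $m$ in the sector

$$-\pi/8\le\arg c\le5\pi/8.$$

Equations (3.1) and (3.2) respect these symmetries, with $j\to3-j$ under the first. Below, $|c|\to\infty$ in the sector, and the exponent $d$ may change from line to line.

### 1. The angular Wronskian

Put $w=\sqrt{1-x^2}\,S$ and $\xi_\pm=2c(1\mp x)$. The equation $HS=\lambda S$ becomes

$$\frac{d^2w}{d\xi_+^2}=\Big[\frac14+\sum_\pm\Big(\frac{\mu_\pm(\mu_\pm-1)}{\xi_\pm^2}-\frac{k_\pm}{\xi_\pm}\Big)\Big]w, \tag{B1}$$

where

$$\mu_\pm=\frac{1+|m\mp2|}{2},\qquad k_\pm=\nu+\frac{m\pm2}{2},\qquad \nu=\frac{2\lambda+1-m^2}{8c}.$$

We keep $\nu$ in a compact set. Let $u_\pm\sim\xi_\pm^{\mu_\pm}/\Gamma(2\mu_\pm)$ be the solutions regular at $x=\pm1$. Write $[\cdot,\cdot]$ for the Wronskian with respect to $\xi_+$. The eigenvalues of $H$ are the zeros of $W=[u_+,u_-]$.

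We compare with Liouville–Green solutions [20]. Put

$$\Phi=\xi_+/2-k_+\ln\xi_++k_-\ln\xi_-.$$

From a point of the segment $-1<x<1$, draw the rays $\xi_+\pm\rho e^{-i\pi/4}$, $\rho\ge0$. They make an angle of at least $\pi/8$ with the segment. Along them, $|\xi_\pm|$ is therefore bounded below by a constant times the sum of $\rho$ and its initial value. If both initial values exceed a large constant $\xi_0$, then ${\rm Re}(e^{-i\pi/4}\Phi')\ge1/4$ on both rays.

The substitution $w=e^{-\Phi}(1+\epsilon)$ gives

$$\epsilon''-2\Phi'\epsilon'=f\,(1+\epsilon),\qquad f=O(|\xi_+|^{-2}+|\xi_-|^{-2}).$$

On the first ray this is solved by the Volterra equation

$$\epsilon(\xi)=\int_\xi^\infty ds\,f(s)\,(1+\epsilon(s))\int_\xi^se^{2\Phi(s')-2\Phi(s)}ds'.$$

The inner integral is bounded by 2 in modulus, so iteration converges. The same argument applies to $e^{\Phi}$ on the second ray. We obtain solutions

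$$w_{1,2}=e^{\mp\Phi}(1+\epsilon_{1,2}),\qquad \epsilon_{1,2},\ \epsilon_{1,2}'=O(|\xi_+|^{-1}+|\xi_-|^{-1}). \tag{B2}$$

They are holomorphic in $\nu$ and decay along their respective rays. Evaluating at $x=0$ gives $[w_1,w_2]=1+O(1/c)$.

Now hold $|\xi_+|=\xi_0$ fixed. Equation (B1) tends to Whittaker's equation, and dominated convergence in the Volterra equations gives

$$(4c)^{k_-}w_1\to W_{k_+,\mu_+-1/2}(\xi_+),\qquad (4c)^{-k_-}w_2\to e^{-i\pi k_+}W_{-k_+,\mu_+-1/2}(e^{-i\pi}\xi_+).$$

Also $u_+\to M_{k_+,\mu_+-1/2}/\Gamma(2\mu_+)$. The convergence includes first derivatives, and is uniform in $\nu$ and $\arg c$. At the other pole the roles of $w_1$ and $w_2$ are exchanged.

Define $A_\pm$ and $B_\pm$ by

$$\begin{aligned}
[u_+,w_1]&=-(4c)^{-k_-}A_+,&\quad [u_+,w_2]&=(4c)^{k_-}B_+,\\
[u_-,w_2]&=e^{2c}(4c)^{-k_+}A_-,&\quad [u_-,w_1]&=-e^{-2c}(4c)^{k_+}B_- .
\end{aligned}\tag{B3}$$

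The Wronskians of the Whittaker functions [21] give

$$A_\pm\to\frac1{\Gamma(\mu_\pm-k_\pm)},\qquad B_\pm\to\frac{e^{i\pi(\mu_\pm-k_\pm)}}{\Gamma(\mu_\pm+k_\pm)}. \tag{B4}$$

By Cauchy's estimate, the $\nu$ derivatives converge too. Expanding $u_\pm$ in $w_1$ and $w_2$, we have exactly

$$[w_1,w_2]\,W=-e^{2c}(4c)^{-2\nu-m}A_+A_-+e^{-2c}(4c)^{2\nu+m}B_+B_- . \tag{B5}$$

### 2. Evaluation at the roots of $P$

For $\lambda=O(c)$,

$$P_0=(\lambda^2-4c^2)(\lambda^2-36c^2)+O(c^3).$$

Hence $P_0$ and $P$ have simple roots $\lambda_j^0$ and $\lambda_j$, both of the form $2(2j-3)c+O(1)$. At these roots $\nu=j-\frac32+O(1/c)$ and

$$\partial_\lambda P_0\sim-64(-1)^jj!\,(3-j)!\,c^3.$$

The corresponding values of $\nu$ therefore differ by

$$\delta=\nu_j-\nu_j^0\sim\frac{9(-1)^j(M/a)^2}{j!\,(3-j)!\,(4c)^2}. \tag{B6}$$

At $\nu=j-\frac32$ the arguments in Eq. (B4) are as follows.

| | $\mu_+-k_+$ | $\mu_++k_+$ | $\mu_--k_-$ | $\mu_-+k_-$ |
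|---|---|---|---|---|
| $m+j\ge2$ | $-n_1$ | $n_2+1$ | $4-j$ | $m+j-1$ |
| $m+j\le1$ | $2-m-j$ | $j+1$ | $n_2+1$ | $-n_1$ |

In the first row, $n_1\le n_2$ are the two numbers $j$ and $m+j-2$. In the second row they are $3-j$ and $1-m-j$.

Exactly one of the four limits vanishes: that of $A_+$ in the first row and that of $B_-$ in the second. To find the size of this coefficient at $\lambda_j$, we show that it is *exactly* zero at $\lambda_j^0$.

Substitute

$$S=(1-x)^{(m-2)/2}(1+x)^{-(m+2)/2}e^{cx}Q(x).$$

The equation $HS=\lambda S$ becomes

$$-(1-x^2)Q''-2[c(1-x^2)-m+x]Q'-6cxQ=\lambda Q,$$

which is Eq. (3.6) with $M=0$ and $r=-iax$. Its eigenvalues on cubics are thus the four numbers $\lambda_j^0$. The corresponding $w$ decays along the first ray, so it is a multiple of $w_1$.

The space of cubics is the direct sum of the multiples of $(1-x)^{\max(0,2-m)}$ and the multiples of $(1+x)^{\max(0,2+m)}$. These subspaces consist of the $Q$ for which $S$ is regular at $x=1$ and at $x=-1$, respectively. Both are invariant, because $H$ preserves regularity at a pole.

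Since the eigenvalues are simple, each eigenvector lies in one of these subspaces. So at $\lambda_j^0$ either $A_+=0$ or $B_-=0$. By the table, it must be the one whose limit vanishes.

The derivative of $1/\Gamma$ at $-n$ is $(-1)^nn!$. At $\lambda_j$ we therefore have

$$A_+\sim-(-1)^{n_1}n_1!\,\delta\quad(m+j\ge2),\qquad B_-\sim(-1)^{m+1}n_1!\,\delta\quad(m+j\le1).$$

Combining this with Eq. (B6) and the table gives

$$\frac{B_+B_-}{A_+A_-}\sim-\beta_j^2\,(4c)^{\pm2},$$

with the upper sign in the first row. Equation (B5) becomes

$$W(\lambda_j)=-(1+o(1))\,e^{2c}(4c)^{3-m-2j}A_+A_-\Big[1+\beta_j^2(4c)^{2p_j}e^{-4c}\,(1+o(1))\Big], \tag{B7}$$

where $|A_+A_-|$ is comparable to $|c|^{-2}$ or to 1.

The function $W(\lambda_j(c),c)$ is holomorphic. By Rouché's theorem, its large zeros are simple and lie within $o(1)$ of the solutions of

$$e^{4c}=-\beta_j^2(4c)^{2p_j},$$

with one zero for each solution. Solving this equation gives Eq. (3.1).

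Outside discs of radius $1/10$ about these zeros, the two terms in the bracket of Eq. (B7) cannot cancel to leading order. Hence

$$|W(\lambda_j)|\ge C^{-1}|c|^{-d}e^{2|{\rm Re}\,c|} \tag{B8}$$

outside the discs.

### 3. Bounds on the inverse

Up to sign, the kernel of $(H-\lambda_j)^{-1}$ is

$$\frac{u_-(x_<)\,u_+(x_>)}{2c\,W\sqrt{(1-x^2)(1-x'^2)}}. \tag{B9}$$

Where both $|\xi_\pm|\ge\xi_0$, Eqs. (B2) and (B3) give $|u_\pm|\le C|c|^de^{|{\rm Re}\,\xi_\pm|/2}$. Where $|\xi_+|\le\xi_0$, the Frobenius solutions are uniform in $c$, and

$$|u_+|\le C|\xi_+|^{\mu_+},\qquad |u_-|\le C|c|^de^{2|{\rm Re}\,c|}\,|\xi_+|^{1-\mu_+}\big(1+\big|\ln|\xi_+|\big|\big).$$

The same estimates hold at the other pole with the signs exchanged.

Since $\mu_\pm\ge1/2$, Eq. (B8) now bounds the kernel (B9), outside the discs, by

$$C|c|^d\big(1+|\ln(1-x^2)|+|\ln(1-x'^2)|\big).$$

This is square integrable. The partial fraction formula

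$$\mathcal P^{-1}=\sum_{j=0}^3\frac{(H-\lambda_j)^{-1}}{\partial_\lambda P(\lambda_j,\omega)} \tag{B10}$$

then gives a polynomial $L^2$ bound on $\mathcal P^{-1}$ outside the discs. The bound extends to $\mathsf H^k$, because $\mathcal P^{-1}$ commutes with $H(\omega)$, and $H(\omega)-H(0)$ is multiplication by a polynomial in $x$ with coefficients $O(|c|^2)$.

The four exponents $p_j$ are distinct, so the discs are disjoint for large $|c|$. At each large frequency only one term of Eq. (B10) is singular. By Eq. (B9), it has a first-order pole with a residue of rank one. This completes part (b).

Finally, Eq. (3.1) shows that the zeros satisfy $|c|\in(\pi/4)\mathbb Z+o(1)$. The circles $|c|=(2n+1)\pi/8$ therefore avoid the discs. Cauchy's formula on the boundary of each disc bounds the residues. This proves part (c).

## REFERENCES

[1] T. Regge and J. A. Wheeler, Phys. Rev. **108**, 1063 (1957); F. J. Zerilli, Phys. Rev. Lett. **24**, 737 (1970).

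[2] S. A. Teukolsky, Astrophys. J. **185**, 635 (1973).

[3] P. L. Chrzanowski, Phys. Rev. D **11**, 2042 (1975); R. M. Wald, Phys. Rev. Lett. **41**, 203 (1978); L. S. Kegeles and J. M. Cohen, Phys. Rev. D **19**, 1641 (1979).

[4] C. O. Lousto and B. F. Whiting, Phys. Rev. D **66**, 024026 (2002), gr-qc/0203061.

[5] S. Chandrasekhar, Proc. R. Soc. Lond. A **392**, 1 (1984).

[6] A. Ori, Phys. Rev. D **67**, 124010 (2003).

[7] R. Berens, T. Gravely and A. Lupsasca, Class. Quantum Grav. **41**, 195004 (2024).

[8] L. Barack and P. Giudice, arXiv:1702.04204; O. Long and L. Barack, arXiv:2105.05630.

[9] S. R. Green, S. Hollands and P. Zimmerman, Class. Quantum Grav. **37**, 075001 (2020).

[10] S. Hollands and V. Toomani, Class. Quantum Grav. **43**, 055001 (2026), arXiv:2405.18604.

[11] S. Aksteiner, L. Andersson and T. Bäckdahl, arXiv:1601.06084.

[12] D. Li and N. Yunes, arXiv:2605.11080.

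[13] M. Casals and R. Teixeira da Costa, arXiv:2102.06734.

[14] G. B. Cook and S. Lu, arXiv:2211.14955.

[15] C. Chen, X. Zhang, Z. Cao, J. Jing and S. Long, arXiv:2609.39609.

[16] S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974); S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford, 1983).

[17] M. V. Keldysh, Russ. Math. Surveys **26**(4), 15 (1971). Expanding a polynomial operator pencil by contour integration of its inverse is a classical method.

[18] P. Millet, arXiv:2302.06946.

[19] M. Campanelli and C. O. Lousto, Phys. Rev. D **59**, 124022 (1999).

[20] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.

[21] *NIST Digital Library of Mathematical Functions*, Sec. 13.14.
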